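\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\rH}{\mathrm H}
\newcommand{\HH}{\mathbf H}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algorithm}[lemma]{Algorithm}
\numberwithin{equation}{section}

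\title[Optimal truncations]{Optimal Truncations for Computing\\ Global Extension Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the homogeneous coordinate ring of a projective scheme, and let $M$ and $N$ be finitely generated graded $R$-modules. G.~G.~Smith gave a lower bound on $r$ which ensures that $\Ext^m_R(M_{\geq r},N)$ agrees, in nonnegative degrees, with the global extension module of the associated sheaves. We replace his bound by necessary and sufficient conditions. Given $N$ and $m$, we find the least $r$ that works for all modules, the least for all coherent sheaves, and the least for all vector bundles. We also find the exact threshold for each individual $M$: above the degrees of the generators of $M$, a truncation works if and only if it reaches this threshold. The results for all modules and for an individual module extend to bounded complexes.
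\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $\kk$ be a field, let $R$ be a quotient of $S=\kk[x_0,\ldots,x_n]$ by a proper homogeneous ideal, and let $X=\Proj(R)$. Finitely generated graded $R$-modules $M$ and $N$ determine coherent sheaves $\cM$ and $\cN$ on $X$. Every truncation $M_{\geq r}$ determines the same sheaf as $M$, so there are natural maps
\[
\varphi^m_r\colon \Ext^m_R(M_{\geq r},N)\longrightarrow\bigoplus_{v\in\ZZ}\Ext^m\big(X;\cM,\cN(v)\big).
\]
With $N$ and $m$ fixed, we call $r$ \emph{admissible for $M$} if $\varphi^m_r$ is bijective in every degree $v\geq0$. The source of $\varphi^m_r$ can be computed with Gr\"obner bases, but the presentation of $M_{\geq r}$ usually grows with $r$. One therefore wants an admissible $r$ that is as small as possible. This paper determines how small it can be.

Write $\ol a_i({_SN})$ for the largest degree of a minimal $i$-th syzygy of $N$ over $S$, and put $\ell=\min\{\dim(N),m\}$. Generalizing Eisenbud's method for sheaf cohomology \cite{Eis}, Smith \cite[Theorem~1]{Smi} proved that $r$ is admissible for every $M$ when
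\begin{equation}\tag{S}\label{smith}
r\geq\max\big\{\ol a_i({_SN})-i: i\geq n-\ell\big\}-m+1 .
\end{equation}
He also gave an example in which this bound is attained. For other $N$, we will see that it can exceed the true value by any amount.

Two simple modules indicate what the true value is. Let $\ol e_j(N)$ be the largest degree in which $\Ext^j_R(\kk,N)$ is nonzero. For $M=\kk(-r)$ the sheaf $\cM$ is zero, so admissibility forces $r>\ol e_m(N)$. For $M=R(-r)$, it forces the $(m+1)$-st local cohomology module of $N$ to vanish in degrees at least $r$. These are the only obstructions.

\begin{theorem}\label{uniform}
Let $N$ be a finitely generated graded $R$-module and let $m\geq0$. An integer $r$ is admissible for every finitely generated graded $R$-module $M$ if and only if
\[
r>\max\big\{\ol e_m(N),\ol e_{m+1}(N)\big\}.
\]
If this inequality fails, then for $M=\kk(-r)$ or $M=R(-r)$ the source and target of $\varphi^m_r$ have different dimensions in some nonnegative degree.
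\end{theorem}

\noindent For $R=S$, the inequality reads $r\geq\max\{\ol a_{n-m}(N),\ol a_{n-m+1}(N)\}-n$.

A particular $M$ may allow a smaller $r$, and our main result gives the threshold for every pair. Let $P$ be the minimal complex of graded free $R$-modules dual to the local cohomology of $N$; it is defined in Section~1. When $R=S$, it is the transpose of the minimal free resolution $F$ of $N$, namely $P_j=\Hom_S\big(F_{n+1-j},S(-n-1)\big)$. Set $K=M\otimes_RP$. A nonzero homogeneous element $y\in K_j$ is a column with entries in $M$, and its \emph{order} $\ord(y)$ is the least degree in $M$ of a nonzero entry. Let $Y_j\subseteq K_j$ consist of the cycles whose class vanishes in the hypercohomology of the complex of sheaves associated to $K$. This submodule contains the boundaries, with a quotient of finite length.

\begin{theorem}\label{pair}
Let $M$ and $N$ be finitely generated graded $R$-modules, let $m\geq0$, and set
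\[
\rho=1+\max\big\{\ord(y): y\in (Y_m\setminus\{0\})\cup(K_{m+1}\setminus Y_{m+1}),\ \deg(y)\leq0\big\},
\]
where $y$ is homogeneous. Every $r\geq\rho$ is admissible for $M$, and $\rho-1$ is not admissible if $\rho\neq-\infty$. Moreover, if $M$ is generated in degrees less than $r$, then $r$ is admissible if and only if $r\geq\rho$.
\end{theorem}

\noindent The hypothesis on generators cannot be omitted (Example~\ref{quartic}). For $M=R$, the theorem becomes an explicit criterion for computing sheaf cohomology (Corollary~\ref{cohomology}).

In geometry one starts from a sheaf $\cM$, whose natural truncation is $\Gamma_{\geq r}(\cM)=\bigoplus_{d\geq r}\Gamma\big(X,\cM(d)\big)$. The module $\kk(-r)$ is not of this form, and the optimal bound for such modules can indeed be lower. Write $(-)^*=\Hom_R(-,R)$, let $U$ be the image of $P_m^*\to P_{m+1}^*$, and let $U'$ be the submodule generated by the elements of $U$ of degree less than $r$. For $R=S$ and $m\leq n$, the module $U$ is the $(n+1-m)$-th syzygy module of $N$, twisted by $n+1$. Let $\mm$ be the irrelevant ideal of $R$.

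\begin{theorem}\label{sheaves}
Assume that the ideal defining $R$ is saturated. Let $N$ be a finitely generated graded $R$-module and let $m\geq0$.
\begin{enumerate}
\item[(i)] The integer $r$ is admissible for $\Gamma_{\geq r}(\cM)$ for every coherent sheaf $\cM$ if and only if $H^{m+1}_\mm(N)_{\geq r}=0$ and $U/U'$ has finite length.
\item[(ii)] The integer $r$ is admissible for $\Gamma_{\geq r}(\cM)$ for every vector bundle $\cM$ if and only if $H^{m+1}_\mm(N)_{\geq r}=0$ and every homomorphism $P_{m+1}^*\to R$ that vanishes on $U'$ vanishes on $U$.
\end{enumerate}
\end{theorem}

\noindent When $R$ is a domain, the last condition says that $U'$ and $U$ have the same rank.

Smith's theorem was extended to bounded complexes by Brown, Dey, Li and Sayrafi \cite{BDLS}, and to noncommutative projective schemes by Li \cite{Li}. Both papers give sufficient bounds. Proposition~\ref{complexes} and Remark~\ref{noncomm} give the optimal uniform bound in these settings. For $m=0$ and $M=R=S$, Barakat and Lange-Hegermann \cite[Section~4]{BL} proved that the inequality in Theorem~\ref{uniform} is sufficient. They placed the exact threshold, their \emph{defect of saturation}, in an interval; over a field, Corollary~\ref{cohomology} determines it. More generally, the idea of controlling truncations by $\Ext_R(\kk,N)$, which underlies the sufficiency in Theorem~\ref{uniform}, appears in Artin and Zhang \cite[Sections~3 and~7]{AZ}. The error terms of $\varphi^m_r$ are governed by generalized local cohomology, whose regularity was determined by Chardin and Divaani-Aazar \cite{CD}. Our contribution is the exact answer for a single $m$: the necessity in Theorem~\ref{uniform}, Theorems~\ref{pair} and~\ref{sheaves}, and the versions for complexes.

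The proofs resolve $N$ rather than $M$. First, the torsion part of the minimal injective resolution of $N$ expresses the kernel and cokernel of every $\varphi^m_r$ in terms of one filtered complex $K$. Second, multiplication by linear forms shifts the filtration, and this shows that an admissible truncation above the generators is followed only by admissible ones. The second step is a graded variant of an argument of Levin and Vasconcelos \cite{LV} on modules of the form $\mm M$; see also \cite{CT}.

Section~1 fixes notation. Section~2 establishes criteria for admissibility of bounded complexes. Section~3 proves the three theorems and derives an algorithm, and Section~4 compares the bounds in examples.

\section{Preliminaries}

We refer to Bruns and Herzog \cite[Section~3.6]{BH} for graded injective modules and graded local duality.

\subsection*{Graded Modules}
All modules are graded, and $\Hom_R$ is the sum of the spaces of homogeneous maps of all degrees. A module is \emph{torsion} if each element is killed by a power of $\mm$, and \emph{torsion-free} if no nonzero element is. The graded dual is defined by $(A^\vee)_d=\Hom_\kk(A_{-d},\kk)$. We use the convention $\max\emptyset=-\infty$.

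In Sections~1 and~2, $M$ and $N$ are bounded cochain complexes of finitely generated graded $R$-modules. Truncation is applied term by term, and a module is regarded as a complex in cohomological degree zero. The definitions of $\varphi^m_r$, of admissibility and of $\ol e_j(N)$ are unchanged. We write $\ol c_j(N)$ for the largest degree in which the local cohomology $H^j_\mm(N)$ is nonzero.

\subsection*{Injective Resolutions}
A graded injective module is a direct sum of twists of the graded injective hulls of modules $R/\mathfrak p$, with $\mathfrak p$ a homogeneous prime. The hull of $\kk$ is $R^\vee$. If $\mathfrak p\neq\mm$, then some $x_i$ acts bijectively on the hull of $R/\mathfrak p$.

Let $I$ be the minimal graded injective resolution of $N$, let $T=\Gamma_\mm(I)$ be its torsion subcomplex, and let $Q=I/T$. Then $I^j\cong T^j\oplus Q^j$, the module $Q^j$ is injective and torsion-free, and $\rH^j(T)=H^j_\mm(N)$. By minimality, the differential $d$ of $I$ vanishes on socles. Hence
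\begin{equation}\label{T}
T^j\cong R^\vee\otimes_\kk\Ext^j_R(\kk,N),\qquad\text{and}\qquad (T^j)_{\geq r}=0\iff r>\ol e_j(N).
\end{equation}

\subsection*{Global Extension Modules}
Put $E^j=\bigoplus_{v\in\ZZ}\Ext^j\big(X;\cM,\cN(v)\big)$. The maps $\varphi^j_r$ induce an isomorphism $\varinjlim_r\Ext^j_R(M_{\geq r},N)\cong E^j$; see \cite[Proposition~7.2]{AZ} for modules and \cite[Theorem~1.1]{BDLS} for complexes. Apply $\Hom_R(M_{\geq r},-)$ to $0\to T\to I\to Q\to0$. The first term has direct limit zero. The third term equals $\Hom_R(M,Q)$ for every $r$, because the terms of $M/M_{\geq r}$ are torsion. Thus $E^j=\rH^j\Hom_R(M,Q)$, and we have exact sequences, natural in $r$,
\begin{multline}\label{LES}
E^{m-1}\longrightarrow\rH^m\Hom_R(M_{\geq r},T)\longrightarrow\Ext^m_R(M_{\geq r},N)\\
\xrightarrow{\ \varphi^m_r\ }E^m\longrightarrow\rH^{m+1}\Hom_R(M_{\geq r},T).
\end{multline}

\subsection*{Duality}
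Define the chain complex $P=T^\vee$, with differential $\partial$. By \eqref{T}, $P_j\cong R\otimes_\kk\Ext^j_R(\kk,N)^\vee$ is free of finite rank. We have $\partial P\subseteq\mm P$ and $\rH_j(P)=H^j_\mm(N)^\vee$. For $R=S$, local duality and the uniqueness of minimal free resolutions give the formula for $P$ in the introduction. In particular, computing over $S$,
\begin{equation}\label{betti}
\ol e_j({_SN})=\ol a_{n+1-j}({_SN})-n-1 .
\end{equation}

The complex $K=M\otimes_RP$ has terms $K_j=\bigoplus_iM^i\otimes_RP_{j+i}$. It is filtered by the subcomplexes
\[
K^r=M_{\geq r}\otimes_RP\cong\Hom_R(M_{\geq r},T)^\vee .
\]
For fixed $j$ and large $r$, the module $K^r_j$ vanishes in all degrees $\leq0$. Since $\kk\otimes_RP$ has zero differential,
\begin{equation}\label{G}
G^r_j:=\rH_j(K^r/K^{r+1})\cong\bigoplus_i\rH^i(M)_r\otimes_\kk\Ext^{j+i}_R(\kk,N)^\vee .
\end{equation}

\subsection*{Hypercohomology}
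Let $C$ be the \v Cech complex $\bigoplus R_{x_i}\to\bigoplus R_{x_ix_j}\to\cdots$, placed in cohomological degrees $0,\ldots,n$. Then $\rH_j(C\otimes_RK)=\bigoplus_w\HH^{-j}\big(X,\widetilde K(w)\big)$. The map $R\to C$ induces
\[
\theta^r_j\colon\rH_j(K^r)\longrightarrow\rH_j(K)\longrightarrow\rH_j(C\otimes_RK).
\]
We let $Y_j\subseteq K_j$ be the module of cycles whose image in $\rH_j(C\otimes_RK)$ is zero, and we let $L^r_j$ be the image of $\ker\theta^r_j$ in $G^r_j$.

\section{Criteria for Admissible Truncations}

We first compare the two sequences of degrees attached to $N$.

\begin{lemma}\label{ec}
For every $j$, we have $\ol c_j(N)\leq\ol e_j(N)\leq\max\{\ol c_j(N),\ol e_{j-1}(N)-1\}$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{T}. For the second, suppose that $e=\ol e_j(N)$ is finite and $e\geq\ol e_{j-1}(N)$. Then $(T^{j-1})_e$ and $(T^j)_e$ lie in the socles, so $d$ kills both. Therefore $\rH^j(T)_e=(T^j)_e\neq0$.
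\end{proof}

Let $\ol h_j(N)$ be the largest $v$ for which $\rH^j(N)_v\to\HH^j\big(X,\cN(v)\big)$ is not surjective. This map is the degree $v$ part of $\rH^j(I)\to\rH^j(Q)$.

\begin{proposition}\label{complexes}
Fix $N$ and integers $m$, $r$ and $s\leq t$. The following are equivalent.
\begin{enumerate}
\item[(a)] The integer $r$ is admissible for every $M$ with $M^i=0$ for $i\notin[s,t]$.
\item[(b)] The source and target of $\varphi^m_r$ have equal dimensions in each nonnegative degree when $M$ is $R(-r)[-t]$ or $\kk(-r)[-i]$ with $s\leq i\leq t$.
\item[(c)] $r>\max\big\{\ol e_{m+s}(N),\ldots,\ol e_{m+t}(N),\ \ol h_{m+t}(N)\big\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with an observation. Suppose that $r>\ol e_j(N)$ for $m+s\leq j\leq m+t$. Let $M$ be as in (a), put $M'=M_{\geq r}$, and let $v\geq0$. A map of degree $v$ from a term of $M'$ has its image in degrees at least $r$. By \eqref{T}, the terms of the Hom complex satisfy
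\begin{equation}\label{terms}
\Hom^m_R(M',T)_v=0,\qquad \Hom^{m+1}_R(M',T)_v=\Hom_R\big((M')^t,T^{m+t+1}\big)_v .
\end{equation}
In particular, \eqref{LES} shows that $\varphi^m_r$ is injective in degree $v$.

Clearly (a) implies (b). Assume (b). The complexes $\kk(-r)[-i]$ give $\Ext^{m+i}_R(\kk,N)_{\geq r}=0$ for $s\leq i\leq t$, so the observation applies. For $M=R(-r)[-t]$, the degree $v$ part of $\varphi^m_r$ is
\[
\rH^{m+t}(N)_{r+v}\longrightarrow\HH^{m+t}\big(X,\cN(r+v)\big).
\]
For $v\geq0$ this is an injection between spaces of the same finite dimension. Hence $r>\ol h_{m+t}(N)$, which proves (c).

Assume (c) and let $v\geq 0$. By the observation and \eqref{LES}, it remains to prove that $\rH^{m+1}\Hom_R(M',T)_v\to\rH^{m+1}\Hom_R(M',I)_v$ is injective. Let $f\in\Hom^{m+1}_R(M',T)_v$ be the coboundary of $g\in\Hom^m_R(M',I)_v$. By \eqref{terms}, the only component of $f$ that can be nonzero is the one defined on $(M')^t$. Since $(M')^{t+1}=0$, this component equals $d\circ g^t$. Its image therefore lies in
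\[
\big(T^{m+t+1}\cap dI^{m+t}\big)_{\geq r}.
\]
As $(T^{m+t})_{\geq r}=0$, this space is the kernel of $\rH^{m+t+1}(T)\to\rH^{m+t+1}(I)$ in degrees at least $r$. That kernel is isomorphic to the cokernel of $\rH^{m+t}(I)\to\rH^{m+t}(Q)$, which vanishes in these degrees because $r>\ol h_{m+t}(N)$. Thus $f=0$.
\end{proof}

\begin{remark}\label{noncomm}
This proof uses only \eqref{LES} and the equivalence in \eqref{T}. Both hold for right modules over a right Noetherian connected graded $\kk$-algebra, with global Ext taken in the quotient category of Artin and Zhang; the required splitting of injectives is in \cite[Section~7]{AZ}. Proposition~\ref{complexes} is therefore valid there too, with $\ol e_j$ and $\ol h_j$ read as suprema, possibly infinite. Neither generation in degree one nor the condition $\chi$ is needed. The bounds in \cite[Theorem~1.1]{BDLS} and \cite{Li} depend on $M$ only through the positions of its terms, so they are never smaller than the bound in (c).
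\end{remark}

Next we describe the kernel and cokernel of $\varphi^m_r$, for all $r$ and in all degrees.

\begin{lemma}\label{error}
There are isomorphisms, natural in $r$,
\[
(\ker\varphi^m_r)^\vee\cong\ker\theta^r_m=\frac{Y_m\cap K^r_m}{\partial K^r_{m+1}},
\qquad
(\coker\varphi^m_r)^\vee\cong\im\theta^r_{m+1}.
\]
Moreover, $Y_j/\partial K_{j+1}$ is a quotient of $\Ext^j_R(M,N)^\vee$ and has finite length.
\end{lemma}

\begin{proof}
Put $A=\Hom_R(M,I)^\vee$ and $B=\Hom_R(M,Q)^\vee$, so that $0\to B\to A\to K\to0$ is exact. The module $\rH_j(A)=\Ext^j_R(M,N)^\vee$ is the dual of a finitely generated module, and so it is torsion. Hence $A$ becomes acyclic after inverting any $x_i$, and $C\otimes_RA$ is acyclic.

Each $Q^j$ is a direct sum of $n+1$ modules, with $x_i$ acting bijectively on the $i$-th one. Each term $B_j$ inherits this property, so all its local cohomology vanishes. That is, $B_j\to C\otimes_RB_j$ is a quasi-isomorphism. As $C$ is bounded, $B\to C\otimes_RB$ is a quasi-isomorphism. We obtain
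\[
\rH_j(C\otimes_RK)\cong\rH_{j-1}(C\otimes_RB)\cong\rH_{j-1}(B)=(E^{j-1})^\vee .
\]
By naturality, these isomorphisms identify $\rH_j(K)\to\rH_j(C\otimes_RK)$ with the connecting map $\rH_j(K)\to\rH_{j-1}(B)$. They therefore identify $\theta^r_j$ with the dual of the map $E^{j-1}\to\rH^j\Hom_R(M_{\geq r},T)$. Dualizing \eqref{LES} gives the first assertion. Finally, $Y_j/\partial K_{j+1}$ is the kernel of the connecting map, which is the image of $\rH_j(A)$. It is torsion and finitely generated.
\end{proof}

The filtration of $K$ gives exact sequences
\begin{multline}\label{step}
\rH_{m+1}(K^{r+1})\longrightarrow\rH_{m+1}(K^r)\longrightarrow G^r_{m+1}\\
\xrightarrow{\ \gamma^r\ }\rH_m(K^{r+1})\longrightarrow\rH_m(K^r)\longrightarrow G^r_m .
\end{multline}
We use them twice: first to pass from $r+1$ to $r$, and then from $r$ to $r+1$.

\begin{proposition}\label{threshold}
Set
\[
\rho=1+\max\big\{r:\ \big(L^r_m\oplus G^r_{m+1}/L^r_{m+1}\big)_{\leq0}\neq0\big\}.
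\]
Every $r\geq\rho$ is admissible for $M$, and $\rho-1$ is not admissible if $\rho\neq-\infty$.
\end{proposition}

\begin{proof}
Throughout the proof, we consider only internal degrees $\leq0$. By Lemma~\ref{error}, $r$ is admissible exactly when $\theta^r_m$ is injective and $\theta^r_{m+1}$ is zero. This holds for large $r$, since then $K^r_m=K^r_{m+1}=0$. By descending induction, it suffices to show the following: if $r+1$ is admissible, then $r$ is admissible if and only if $L^r_m=0$ and $L^r_{m+1}=G^r_{m+1}$.

Suppose that $r+1$ is admissible. An element of $\ker\theta^r_m$ with zero image in $G^r_m$ comes from an element of $\ker\theta^{r+1}_m=0$. Hence $\ker\theta^r_m\cong L^r_m$.

The injective map $\theta^{r+1}_m$ factors through $\rH_m(K^r)$, so $\gamma^r=0$. Thus $\rH_{m+1}(K^r)\to G^r_{m+1}$ is surjective. Its kernel lies in $\ker\theta^r_{m+1}$, because $\theta^{r+1}_{m+1}=0$. It follows that $\im\theta^r_{m+1}\cong G^r_{m+1}/L^r_{m+1}$.
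\end{proof}

\begin{proposition}\label{persistence}
Suppose that the cohomology modules of $M$ are generated in degrees less than $r$. If $r$ is admissible for $M$, then so is every larger integer. Consequently, $r$ is admissible if and only if $r\geq\rho$.
\end{proposition}

\begin{proof}
By induction, it is enough to treat $r+1$. Since $\varphi^m_r$ factors through $\varphi^m_{r+1}$, the latter is surjective in nonnegative degrees.

In degrees $\leq0$, the map $\theta^r_m$ is injective and factors through $\rH_m(K^{r-1})$. The sequence \eqref{step} for $r-1$ then shows that $\gamma^{r-1}$ vanishes in degrees $\leq0$. Multiplication by a linear form $x$ is a chain map that carries $K^{r-1}$ into $K^r$ and $K^r$ into $K^{r+1}$. It induces maps $G^{r-1}_{m+1}\to G^r_{m+1}$ and $\rH_m(K^r)\to\rH_m(K^{r+1})$ of degree one, and
\[
\gamma^r\circ x=x\circ\gamma^{r-1}.
\]
By hypothesis, $\rH^i(M)_r=R_1\cdot\rH^i(M)_{r-1}$ for all $i$. So \eqref{G} shows that $G^r_{m+1}$ is the sum of the images of $G^{r-1}_{m+1}$ under $x_0,\ldots,x_n$. Therefore $\gamma^r$ vanishes in degrees $\leq1$, and $\rH_m(K^{r+1})\to\rH_m(K^r)$ is injective in those degrees. Composing with $\theta^r_m$, we see that $\theta^{r+1}_m$ is injective in degrees $\leq0$. By Lemma~\ref{error}, $r+1$ is admissible. The last assertion now follows from Proposition~\ref{threshold}.
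\end{proof}

When all values of $m$ are required at once, the dependence on $M$ disappears. The following is an analogue of the regularity formula in \cite{CD}.

\begin{corollary}
Suppose that $\rH^i(M)_r\neq0$ for some $i$. Then $r$ is admissible for $M$ for all $m$ simultaneously if and only if $r>\max_j\ol c_j(N)$.
\end{corollary}

\begin{proof}
By \eqref{LES}, the condition means that $K^r$ is acyclic in degrees $\leq0$. Lemma~\ref{ec} and induction on $j$ give $\max_j\ol e_j(N)=\max_j\ol c_j(N)$; call this number $c$. If $c=-\infty$, then $K=0$. Otherwise $K^r$ vanishes in degrees below $r-c$. In degree $r-c$ it agrees with $K^r/K^{r+1}$, whose homology in that degree is nonzero by \eqref{G}.
\end{proof}

\section{Optimal Bounds and an Algorithm}

From now on, $M$ and $N$ are modules and $m\geq0$.

\begin{proof}[Proof of Theorem~\ref{uniform}]
Since $\rH^{m+1}(I)=0$, the cokernel of $\rH^m(I)\to\rH^m(Q)$ is $\rH^{m+1}(T)$. Hence $\ol h_m(N)=\ol c_{m+1}(N)$. Lemma~\ref{ec} gives
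\begin{equation}\label{twoforms}
\max\big\{\ol e_m(N),\ol c_{m+1}(N)\big\}=\max\big\{\ol e_m(N),\ol e_{m+1}(N)\big\}.
\end{equation}
Now apply Proposition~\ref{complexes} with $s=t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
Because $M$ is a module, $K^s/K^{s+1}$ has zero differential. Thus $G^s_j=K^s_j/K^{s+1}_j$, and $L^s_j$ is the image of $Y_j\cap K^s_j$. Work in degrees $\leq0$, where $K^s_j=0$ for large $s$. By descending induction, $L^s_m=0$ for all $s\geq r$ if and only if $Y_m\cap K^r_m=0$. Likewise, $L^s_{m+1}=G^s_{m+1}$ for all $s\geq r$ if and only if $K^r_{m+1}\subseteq Y_{m+1}$. So the number $\rho$ of Proposition~\ref{threshold} satisfies
\begin{equation}\label{criterion}
r\geq\rho\iff (Y_m\cap K^r_m)_{\leq0}=0\ \text{ and }\ (K^r_{m+1})_{\leq0}\subseteq Y_{m+1}.
\end{equation}
A nonzero homogeneous $y\in K_j$ lies in $K^r_j$ exactly when $\ord(y)\geq r$. Hence this $\rho$ is the number in the theorem, and the assertions are Propositions~\ref{threshold} and~\ref{persistence}.
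\end{proof}

\begin{proof}[Proof of Theorem~\ref{sheaves}]
The hypothesis says that $R$ is torsion-free. Write $P_j$ as a sum of modules $R(d)$, and let $P'_j$ be the sum of those with $d\geq r$. It is generated by the elements of degree at most $-r$, so $P'$ is a subcomplex of $P$. Comparing degrees gives
\begin{equation}\label{compare}
(K^r_j)_{\leq0}\subseteq M\otimes P'_j,\qquad (M\otimes P'_j)_0\subseteq K^r_j .
\end{equation}
For a finitely generated graded module $W$, put
\[
V(W)=\partial(W\otimes P_{m+1})\cap(W\otimes P'_m).
\]
Regard $y\in W\otimes P_{m+1}$ as a homomorphism $P^*_{m+1}\to W$. It vanishes on $U$ exactly when $\partial y=0$, and on $U'$ exactly when $\partial y\in W\otimes P'_m$. Thus $V(W)=0$ if and only if every homomorphism $P^*_{m+1}\to W$ that vanishes on $U'$ vanishes on $U$.

The last condition in (ii) therefore says that $V(R)=0$. The last condition in (i) says that $V(W)=0$ for every torsion-free $W$. Indeed, a module of finite length has no nonzero map to such a $W$. For the converse, take $W$ to be $P^*_{m+1}/U'$ modulo its torsion.

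\emph{Sufficiency.} Let $M=\Gamma_{\geq r}(\cM)$, a finitely generated torsion-free module. We claim that $V(R)=V(M)=0$. In case (i) this was just shown. In case (ii), $\cM$ embeds in a finite sum of sheaves $\cO_X(a)$. Multiplication by a high power of a homogeneous nonzerodivisor in $\mm$ embeds $\Gamma_{\geq r}\big(\cO_X(a)\big)$ in a twist of $R$. So $M$ embeds in a free module, and $V(R)=0$ implies $V(M)=0$.

Since $V(M)=0$, the module $Y_m\cap(M\otimes P'_m)$ embeds in $Y_m/\partial K_{m+1}$, which has finite length by Lemma~\ref{error}. It is also torsion-free, so it is zero. Since $V(R)=0$, we have $\partial P'_{m+1}=0$. A basis element of $P'_{m+1}$ would thus be a cycle of degree at most $-r$, and by minimality it would not be a boundary. This contradicts $H^{m+1}_\mm(N)_{\geq r}=0$. Hence $P'_{m+1}=0$. Now \eqref{compare} and \eqref{criterion} show that $r$ is admissible.

\emph{Necessity.} First take $\cM=\cO_X(-r)$. The inclusion $R(-r)\subseteq\Gamma_{\geq r}(\cM)$ is an isomorphism on sheaves, so $\varphi^m_r$ factors through the corresponding map for $R(-r)$. Surjectivity gives $r>\ol h_m(N)=\ol c_{m+1}(N)$.

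Next suppose that $V(W)\neq0$, where $W$ is torsion-free in case (i) and $W=R$ in case (ii). Since $V(W)$ is torsion-free, it has nonzero elements of arbitrarily large degree $a$. Choose such an element $y$, with $a$ so large that $M=W(a)$ is generated in degrees less than $r$ and $M_{\geq r}=\Gamma_{\geq r}(\cM)$. Then $y$ is a boundary of degree zero lying in $M\otimes P'_m$. By \eqref{compare}, it belongs to $(Y_m\cap K^r_m)_0$, so $r<\rho$. By the last assertion of Theorem~\ref{pair}, $r$ is not admissible for $M$, and hence not for $\Gamma_{\geq r}(\cM)$.
\end{proof}

In general, evaluating the formula in Theorem~\ref{pair} involves hypercohomology, and we do not claim that it is cheaper than computing $E^m$. For sheaf cohomology, however, the modules $Y_j$ are explicit.

\begin{corollary}\label{cohomology}
Assume that the ideal defining $R$ is saturated, and let $r\geq1$. The natural map
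\[
\Ext^m_R(\mm^r,N)_{\geq0}\longrightarrow\bigoplus_{v\geq0}H^m\big(X,\cN(v)\big)
\]
is an isomorphism if and only if $\mm^r$ annihilates $H^{m+1}_\mm(N)_{\geq0}$ and
\[
\begin{cases}
(\partial P_{m+1}\cap\mm^rP_m)_{\leq0}=0&\text{if }m\geq1,\\
H^0_\mm(N)_{\geq r}=0&\text{if }m=0.
\end{cases}
\]
\end{corollary}

\begin{proof}
Take $M=R$, so that $K^r=\mm^rP$. By Theorem~\ref{pair}, $r$ is admissible exactly when the two conditions in \eqref{criterion} hold. Lemma~\ref{error} gives $Y_j=\partial P_{j+1}$ for $j\geq1$. Its proof gives $Y_0=P_0$, because $E^{-1}=0$. Since $R_d\neq0$ for all $d\geq0$, we have $(\mm^rP_0)_{\leq0}=0$ if and only if $r>\ol e_0(N)=\ol c_0(N)$. So the displayed condition is the first condition in \eqref{criterion}. Assume that it holds.

The space $(\mm^rP_{m+1})_{\leq0}$ is spanned by products $fp$, where $f\in\mm^r$ and $p$ is a basis element of degree at most $-r$. For such a $p$ we have $R_r\cdot\partial p\subseteq(Y_m\cap K^r_m)_{\leq0}=0$. As $R$ is torsion-free, $p$ is a cycle. The second condition in \eqref{criterion} is therefore equivalent to $\big(\mm^r\rH_{m+1}(P)\big)_{\leq0}=0$. By duality, this says that $\mm^r$ annihilates $H^{m+1}_\mm(N)_{\geq0}$.
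\end{proof}

Theorem~\ref{uniform} also improves \eqref{smith} without any further resolutions being computed.

\begin{corollary}
Suppose that the ideal defining $R$ has no nonzero elements of degree less than $\delta$, where $\delta\geq2$. Write $\ol a_i=\ol a_i({_SN})$. Then $r$ is admissible for every $M$ provided that
\[
r\geq\max\{\ol a_{n-m},\ol a_{n-m+1}\}-n
\quad\text{and}\quad
r\geq\ol a_i-i-m+3-\delta\ \text{ for }i\geq n-m+3 .
\]
\end{corollary}

\begin{proof}
Put $\epsilon_j=\ol e_j(N)+j$ and $\sigma_j=\ol e_j({_SN})+j$. By \eqref{betti}, $\sigma_j=\ol a_i-i$ with $i=n+1-j$. Consider the change of rings spectral sequence \cite[XVI.5]{CE}
\[
\Ext^p_R\big(\Tor^S_q(R,\kk),N\big)\Longrightarrow\Ext^{p+q}_S(\kk,N).
\]
The term $\Ext^j_R(\kk,N)$ in position $(j,0)$ emits no differentials. It receives them from the positions $(p,q)$ with $q\geq1$ and $p+q=j-1$. For $q\geq1$, the module $\Tor^S_q(R,\kk)$ is killed by $\mm$ and lives in degrees at least $\delta+q-1$. So the term in position $(p,q)$ vanishes above degree $\ol e_p(N)-\delta-q+1$. It follows that
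\[
\epsilon_j\leq\max\big(\{\sigma_j\}\cup\{\epsilon_p+2-\delta:p\leq j-2\}\big).
\]
As $\delta\geq2$, induction allows us to replace $\epsilon_p$ by $\sigma_p$ on the right. Taking $j=m$, the hypotheses give $r>\ol e_m(N)$. Lemma~\ref{ec}, applied over $S$, gives $\ol c_{m+1}(N)\leq\ol a_{n-m}-n-1<r$. Now use \eqref{twoforms} and Theorem~\ref{uniform}.
\end{proof}

\noindent For $m\leq\dim(N)$, this lowers the term $i=n-m$ of \eqref{smith} by one, deletes the term $i=n-m+2$, and lowers all later terms by $\delta-2$.

Applying Theorem~\ref{uniform} to $N(e)$ yields the following procedure. Its truncation degree is the least valid one that does not depend on $M$.

\begin{algorithm}
The input consists of integers $m\geq0$ and $e$ and modules $M$ and $N$. The output is $\bigoplus_{v\geq e}\Ext^m\big(X;\cM,\cN(v)\big)$.
\begin{enumerate}
\item Compute the finite length module $D=\Ext^m_R(\kk,N)\oplus\Ext^{m+1}_R(\kk,N)$.
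\item If $D=0$, return $\Ext^m_R(M,N)_{\geq e}$.
\item Otherwise set $r=\max\{d:D_d\neq0\}-e+1$ and return $\Ext^m_R(M_{\geq r},N)_{\geq e}$.
\end{enumerate}
\end{algorithm}

\section{Some Examples}

In this section $R=S$. We start with the example that Smith used to show that \eqref{smith} can be attained.

\begin{example}\label{quartic}
Let $N$ be the coordinate ring of a smooth rational quartic in $\PP^3$, and take $M=S$ and $m=1$. Here $H^0_\mm(N)=0$, $H^1_\mm(N)=\kk(-1)$ and $H^2_\mm(N)_{\geq0}=0$. So $P_0=0$, $P_1=S(1)$ and $\partial P_2=\mm(1)$. By Corollary~\ref{cohomology}, a positive $r$ is admissible exactly when $r\geq2$. For $r=1$, Lemma~\ref{error} shows that the kernel is dual to $(\mm/\mm^2)(1)\cong\kk^4$, in agreement with the machine computation in \cite[Section~4]{Smi}. On the other hand, $r=0$ is admissible, because both sides vanish. Hence the hypothesis on generators in Theorem~\ref{pair} cannot be weakened to ``degrees at most $r$''.
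\end{example}

The next example shows that the loss in \eqref{smith} is unbounded, already for curves in $\PP^3$.

\begin{example}
Let $n=3$, let $f_1,\ldots,f_4$ be a regular sequence of forms of degree $a$, and let $N=S/\big((f_1,f_2)\cap(f_3,f_4)\big)$. The minimal free resolution of $N$ is
\[
0\longrightarrow S(-4a)\longrightarrow S(-3a)^4\longrightarrow S(-2a)^4\longrightarrow S .
\]
For $m=2$, the bound \eqref{smith} is $r\geq4a-4$. The optimal bound is $r\geq3a-3$.
\end{example}

In the top cohomological degree, the different bounds become familiar invariants of an ideal.

\begin{example}
Let $J\subset S$ be a nonzero proper homogeneous ideal, $N=S/J$ and $m=n$. Then $H^{n+1}_\mm(N)=0$ and $U=J(n+1)\subseteq S(n+1)$. Each bound has the form $r\geq d-n$, with $d$ as follows.
\begin{center}
\begin{tabular}{ll}
Smith's bound & $\reg(J)$\\
optimal for all modules & the largest degree of a minimal generator of $J$\\
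optimal for all sheaves & the least $d$ such that $J_{\leq d}$ and $J$ define the same scheme\\
optimal for vector bundles & the least degree of a nonzero element of $J$
\end{tabular}
\end{center}
For a complete intersection curve of type $(a,b)$ in $\PP^3$ with $a\leq b$, the four lower bounds on $r$ are $a+b-4$, $b-3$, $b-3$ and $a-3$. For the ideal $x\cdot\big(x^a,y^a,z^a,(xyz)^{a-1}\big)$ in $\kk[x,y,z]$ with $a\geq2$, the second is $3a-4$ and the third is $a-1$. Thus each of the three successive gaps can be arbitrarily large.
\end{example}

Finally, Proposition~\ref{persistence} might suggest increasing $r$ until the answer stops changing. That strategy fails.

\begin{example}
Let $S=\kk[x,y,z]$ and $N=\big(S/(x^a,y^a,z^a)\big)(a-3)$, and take $M=S$ and $m=1$. Then $\cN=0$, and $P$ is a Koszul complex with $P_1=S(a)^3$ and $P_2=S^3$. The space $(\partial P_2)_{\leq0}$ is spanned by the three Koszul relations, and its nonzero elements have order $a$. Also $(\mm^rP_2)_{\leq0}=0$ for $r\geq1$. By Lemma~\ref{error},
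\[
\Ext^1_S(\mm^r,N)_{\geq0}\cong\kk^3\qquad\text{for }1\leq r\leq a,
\]
and all restriction maps in this range are isomorphisms. Among positive $r$, the correct value, zero, first appears at $r=\rho=a+1$.
\end{example}

\end{document}
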